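\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp conditions for rough Volterra equations]{Sharp regularity conditions for Volterra equations driven by rough signals}
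\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth the coefficient of a rough Volterra equation has to be. Suppose that the noise is $\al$-H\"older and the kernel has a singularity of order $\ga$, with $0<\ga<\al<1$, and set $p=(1-\ga)/(\al-\ga)$. We prove global existence for coefficients in $\cC_b^\theta$ with $\theta>p-1$, and uniqueness with Lipschitz dependence on the data for $\theta>p$. The best previous result for this whole range asks for $\lfloor 1/(\al-\ga)\rfloor+1$ derivatives. When $p$ is not an integer, we show that both conditions are optimal and we find the exact logarithmic correction at each endpoint. In particular uniqueness fails in $\cC_b^p$, in contrast with the case of ordinary rough differential equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $x:[0,T]\to\RR^d$ be $\al$-H\"older continuous and let $k(\tau,r)$ be a kernel which behaves like $(\tau-r)^{-\ga}$ near the diagonal. We study the $\RR^m$-valued equation
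\begin{equation}\label{eq:main}
y_t^\tau=y_0+\sum_{a=1}^d\int_0^t k(\tau,r)f_a(y_r^r)\,dx^a_r,\qquad 0\le t\le\tau\le T.
\end{equation}
The usual Volterra equation is the one satisfied by the diagonal $Y_t=y^t_t$. Throughout the article $0<\ga<\al<1$, and
\begin{equation}\label{eq:p}
\rho=\al-\ga,\qquad p=\frac{1-\ga}{\al-\ga}.
\end{equation}

The rough path analysis of \eqref{eq:main} goes back to Deya and Tindel \cite{DT}, who could treat singular kernels in the Young regime. Pr\"omel and Trabs \cite{PT} reached $\rho>1/3$ by paracontrolled calculus, for convolution kernels and $f\in\cC^3_b$ with $f(0)=0$. Harang and Tindel \cite{HT} introduced the two-parameter formulation \eqref{eq:main} and the notion of Volterra rough path. Their main theorem gives existence and uniqueness for general kernels when $\rho>1/3$ and $f\in\cC_b^4$. The range was enlarged to $\rho>1/4$ by Harang, Tindel and Wang \cite{HTW}. Bruned and Katsetsiadis \cite[Theorem 3.7]{BK} then covered all $\rho>0$, for $f\in\cC_b^{\lfloor1/\rho\rfloor+1}$. To our knowledge this is the best available result for general kernels. An approach by regularity structures is given in \cite{BFGMS}.

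Much more is known when $k\equiv1$, which corresponds to $\ga=0$ and $p=1/\al$. For $p<3$, Davie \cite{Da} proved existence for $f\in\cC^\theta$ with $\theta>p-1$ and uniqueness for $\theta\ge p$, the endpoint being included. He also showed by examples that these exponents cannot be lowered. Our aim is to obtain a similar picture for singular kernels. (The sharp H\"older exponent for pathwise uniqueness of scalar It\^o--Volterra equations is a different question, addressed recently in \cite{Hu,XZ}.)

To state the results, set $\om_\ka(r)=\log^{-\ka}(e+1/r)$. For $\theta>0$ and $\ka\ge0$, we write $f\in\cC_b^{\theta;\ka}$ if $f$ and its derivatives up to order $q=\lfloor\theta\rfloor$ are bounded and continuous, and
\[
|D^qf(v)-D^qf(w)|\le C|v-w|^{\theta-q}\,\om_\ka(|v-w|).
\]
Thus $\cC_b^{\theta;0}=\cC_b^\theta$, and $\cC_b^{\theta'}\subset\cC_b^{\theta;\ka}$ for all $\theta'>\theta$ and all $\ka$. Volterra rough paths and solutions are introduced in Definitions \ref{def:rp} and \ref{def:sol}.

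\begin{thm}\label{thm:pos}
Let $\bz$ be a Volterra rough path of regularity $(\al,\ga)$ on $[0,T]$ and let $y_0\in\RR^m$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $f\in\cC_b^{p-1;\ka}$ with $\ka>1$, then \eqref{eq:main} has a solution on $[0,T]$.
\item If $f\in\cC_b^{p;\ga}$, then the solution is unique.
\item If $f\in\cC_b^{p;\ka}$ with $\ka>1$, then the solution is a locally Lipschitz function of $(y_0,\bz)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:neg}
Let $k(\tau,r)=(\tau-r)^{-\ga}$ and $y_0=0$. For suitable $d,m$ and $T$ the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There are $x\in\cC^\al$ and $f\in\cC_b^{p-1;1}$ such that, for every Volterra rough path above $(k,x)$, equation \eqref{eq:main} has no solution on any interval $[0,T']$.
\item Given $\ka<\ga$, there are $x\in\cC^\al$ and $f\in\cC_b^{p;\ka}$ such that, for every Volterra rough path above $(k,x)$, equation \eqref{eq:main} has two distinct solutions.
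\end{enumerate}
If $p$ is not an integer, every $x\in\cC^\al$ admits a Volterra rough path above $(k,x)$.
\end{thm}

For non-integer $p$, existence therefore holds throughout $\cC_b^{p-1;\ka}$ if and only if $\ka>1$, and uniqueness holds throughout $\cC_b^{p;\ka}$ if and only if $\ka\ge\ga$. On the H\"older scale the conditions are exactly $\theta>p-1$ and $\theta>p$. Davie's endpoint theorem is thus lost as soon as the kernel is singular. For integer $p$ the exponent in the uniqueness statement is still optimal, but we leave the endpoints open; see Section \ref{sec:disc}.

In the range $\rho>1/3$ of \cite{HT} one has $p<3$, and in finite dimension Theorem \ref{thm:pos} applies to the rough paths of \cite{HT} and yields the same solution (Propositions \ref{prop:HT} and \ref{prop:same}). The gap $1/\rho-p=\ga/\rho$ can be arbitrarily large. For instance, when $\ga=0.4$ and $\al$ is slightly below $1/2$, any $\theta>6$ will do, against $11$ derivatives in \cite{BK}.

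Several of our tools are borrowed. Two-parameter paths and their norms come from \cite{HT}, tree expansions from \cite{Gu,BK}, and the recentering maps from \cite{Ha}. The composition theorem of \cite{Ha} already suggests the condition $\theta>p$ for local well-posedness with smooth convolution kernels. The reduction to a single remainder is in the spirit of \cite{BCMW}. From \cite{Da} we take the form of the definition of solution, the Euler scheme, the doubling time argument, and the idea of applying Whitney's theorem along a snowflake curve.

The exponent $\ga$ in Theorem \ref{thm:pos}(ii) has a simple heuristic explanation. If $f\in\cC_b^{p;\ka}$, the distance between two solutions behaves like a solution of $u_t=\int_0^t(t-r)^{-\ga}u_r\log^{1-\ka}(1/u_r)\,dr$. By Gripenberg's version of the Osgood condition \cite{Gr}, this equation has nonzero solutions precisely when $\ka<\ga$.

The article is structured as follows.
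\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Section \ref{sec:prelim} fixes the notation and proves a Taylor estimate for tree expansions.
\item Section \ref{sec:rp} contains a sewing lemma with a general modulus, and the definition and construction of Volterra rough paths.
\item Section \ref{sec:eq} is devoted to Theorem \ref{thm:pos}.
\item Section \ref{sec:counter} gives the counterexamples of Theorem \ref{thm:neg}.
\end{enumerate}

\section{Preliminary notions}\label{sec:prelim}

This section introduces our norms and the algebra of trees. The only estimate proved here, Lemma \ref{lem:taylor}, is where the number of derivatives of $f$ is counted.

\subsection{General notation}

We set $N=\lfloor p\rfloor\ge1$ and $n=N-1$. Note that
\[
p\rho=1-\ga,\qquad (p-1)\rho=1-\al,\qquad N\rho<1 .
\]
The constants in $\lesssim$ depend only on the exponents, the dimensions, $T$, and bounds on the norms of the coefficient and of the rough paths involved. For $a>0$, $A\ge1$ and bounded $r$ we have $r^a\lesssim\om_\ka(r)$, $\om_\ka(r^a)\asymp\om_\ka(r)$ and $\om_\ka(Ar)\lesssim A^a\om_\ka(r)$.

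The letter $\TT$ denotes either an interval $[0,t_*]\subset[0,T]$ or a grid $\TT_j=\{i2^{-j}T:0\le i\le2^j\}$. A \emph{two-parameter path} on $\TT$ is a function $q_t^\tau$ of $t\in\TT$ and $\tau\in[t,T]$ such that $q_0^\tau$ does not depend on $\tau$. Its increment $q_{ts}$ is the function $\tau\mapsto q_t^\tau-q_s^\tau$. For $s<t$ and a function $\varphi$ on $[t,T]$ we set
\begin{equation}\label{eq:norm}
\|\varphi\|_{ts}=\sup_{\tau\ge t}\,(\tau-s)^\ga|\varphi^\tau|+\sup_{\tau'>\tau>t}(\tau-t)^{1+\ga}\,\frac{|\varphi^{\tau'}-\varphi^\tau|}{\tau'-\tau}.
\end{equation}
We drop the index when it is that of the increment, as in $\|q_{ts}\|$. Whenever three times $s$ and $u<v$ are given, with $s$ in any position, we write
\[
L=|u-s|\vee(v-u).
\]

\subsection{Trees and elementary differentials}

Consider the rooted trees $\si$ with $|\si|\le N$ vertices, each vertex carrying a label in $\{1,\dots,d\}$. Let $\cH$ be the polynomial algebra which they generate, graded by the number of vertices. Its monomials are called forests, and $\one$ is the empty forest. Every tree is of the form $[\phi]_a$, obtained by grafting a forest $\phi$ with $|\phi|\le n$ on a root labelled $a$. We put $\bullet_a=[\one]_a$. Grafting, and all functions of trees, are extended linearly. We write $|\cdot|_l$ for the norm of the component of degree $l$.

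Given a real function $\zeta$ on trees, define an algebra morphism $\Gamma^\zeta$ of $\cH$ recursively by
\begin{equation}\label{eq:Gamma}
\Gamma^\zeta[\phi]_a=[\Gamma^\zeta\phi]_a+\zeta([\phi]_a)\one .
\end{equation}
It is the identity plus a map which lowers the degree, so it is invertible. If the variable $\zeta(\si)$ is given the degree $|\si|$, then the component of degree $l$ of $\Gamma^\zeta\phi$ is a homogeneous polynomial in $\zeta$ of degree $|\phi|-l$.

Let $\cH_{\le n}$ be the span of the forests of degree at most $n$, and $\mathrm{pr}$ the projection onto it. For $\bG=(\bG^1,\dots,\bG^d)$ with $\bG^a\in\RR^m\otimes\cH_{\le n}$, put $[\bG]=\sum_a[\bG^a]_a$. If $f$ has $n$ derivatives, we define $\bF(v)$, for $v\in\RR^m$, by
\begin{equation}\label{eq:F}
\bF^a(v)=\mathrm{pr}\sum_{j=0}^n\frac1{j!}D^jf_a(v)\big([\bF(v)],\dots,[\bF(v)]\big).
\end{equation}
Since grafting raises the degree, this determines $\bF(v)$ degree by degree:
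\[
\bF^a=f_a\one+\sum_b(Df_a\,f_b)\bullet_b+\cdots .
\]
The component of degree $l$ is a universal polynomial in $f(v),\dots,D^lf(v)$. Finally, set
\[
\Phi(v,\zeta)=v+\zeta([\bF(v)]),\qquad \cE(v,\zeta)=\bF(\Phi(v,\zeta))-\Gamma^\zeta\bF(v).
\]

\begin{lem}\label{lem:taylor}
Let $0<\eta\le T^\rho$ and $0\le l\le n$. Suppose that $|\zeta(\si)|+|\bar\zeta(\si)|\lesssim\eta^{|\si|}$ and $|\zeta(\si)-\bar\zeta(\si)|\le\lambda\eta^{|\si|}$ for all $\si$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $f\in\cC_b^{p-1;\ka}$, then $|\cE(v,\zeta)|_l\lesssim\eta^{p-1-l}\om_\ka(\eta)$.
\item If $f\in\cC_b^{p;\ka}$, then $|\cE(v,\zeta)|_l\lesssim\eta^{N-l}$ and
\[
|\cE(v,\zeta)-\cE(\bar v,\bar\zeta)|_l\lesssim(|v-\bar v|+\lambda)\,\eta^{p-1-l}\om_\ka(\eta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: Polynomial coefficients.} Let $f$ be a polynomial, and treat the $\zeta(\si)$ as indeterminates of degree $|\si|$. Then $\Gamma^\zeta$ preserves the total degree in $\zeta$ and in the trees. Write $\equiv$ for equality modulo terms of total degree at least $N$. Relation \eqref{eq:F} reads $\bF(w)\equiv f(w\one+[\bF(w)])$. We may substitute $w=\Phi(v,\zeta)$ in it, or take $w=v$ and apply $\Gamma^\zeta$. By \eqref{eq:Gamma}, this shows that both $\bG=\bF(\Phi)$ and $\bG=\Gamma^\zeta\bF(v)$ satisfy
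\[
\bG\equiv f(\Phi\one+[\bG]).
\]
This relation determines $\bG$ modulo $\equiv$, by induction on the total degree. Hence $\cE\equiv0$. In other words, the component of degree $l$ of $\cE$ is a polynomial in $(v,\zeta)$ whose monomials have degree at least $N-l$ in $\zeta$.

\emph{Step 2: Bounds on $\cE$.} Let $P$ be the Taylor polynomial of order $n$ of $f$ at $v$, and let a superscript $P$ indicate objects built from $P$. We have $\bF^P(v)=\bF(v)$, so $\Phi^P=\Phi$ at $(v,\zeta)$ and
\[
\cE=\cE^P+(\bF-\bF^P)(\Phi).
\]
By Step 1, $|\cE^P|_l\lesssim\eta^{N-l}$, and $N>p-1$. The last term is bounded in degree $l$ by a constant times $\sum_{j\le l}|D^j(f-P)(\Phi)|$. As $|\Phi-v|\lesssim\eta$, Taylor's formula bounds this sum by $\eta^{p-1-l}\om_\ka(\eta)$ in case (i) and by $\eta^{N-l}$ in case (ii).

\emph{Step 3: Differences.} We differentiate $\cE$ along the segment joining $(v,\zeta)$ to $(\bar v,\bar\zeta)$, and denote this derivative by $\partial$. At a given point of the segment, let $P$ be the Taylor polynomial of order $N$ of $f$. Then $\bF$ and $\bF^P$ have the same value and the same derivative there, whence
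\[
\partial\cE=\partial\cE^P+(D\bF-D\bF^P)(\Phi)\,\partial\Phi .
\]
We have $|\partial\Phi|\lesssim|v-\bar v|+\lambda$, and $|\partial\cE^P|_l\lesssim(|v-\bar v|+\lambda)\eta^{N-l}$ by Step 1. Moreover
\[
|(D\bF-D\bF^P)(\Phi)|_l\lesssim\sum_{j\le l+1}|D^j(f-P)(\Phi)|\lesssim\eta^{p-1-l}\om_\ka(\eta).
\]
Integrating along the segment finishes the proof.
\end{proof}

\section{Volterra rough paths}\label{sec:rp}

We first prove three estimates on two-parameter paths, valid uniformly in $\TT$. We then define Volterra rough paths, compare them with those of \cite{HT}, and construct them above a H\"older signal.

\subsection{Sewing lemma and diagonal estimate}

\begin{lem}\label{lem:sum}
Let $[u_i,v_i]$ be finitely many non-overlapping subintervals of $[s,t]$, and suppose that $\|\varphi_i\|_{v_iu_i}\le A(v_i-u_i)$. Then $\|\sum_i\varphi_i\|_{ts}\lesssim A(t-s)$.
\end{lem}

\begin{proof}
For the first term of \eqref{eq:norm}, use
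\[
\sum_i(v_i-u_i)(\tau-u_i)^{-\ga}\le\int_s^t(\tau-r)^{-\ga}dr\le\frac{(t-s)(\tau-s)^{-\ga}}{1-\ga}.
\]
For the second term, use $\tau-t\le\tau-v_i$.
\end{proof}

Let $w$ and $Q_s$, $s\in\TT$, be two-parameter paths on $\TT$. If $\TT$ is a grid, we say that $w$ \emph{follows} $Q$ when $w_{ts}=(Q_s)_{ts}$ for all consecutive points $s<t$. If $\TT$ is an interval, we require instead that $\|(w-Q_s)_{ts}\|\le(t-s)\epsilon(t-s)$ for all $s<t$, where $\epsilon$ is bounded and tends to $0$ at $0$. The next result is a variant of the Volterra sewing lemma of \cite{HT}.

\begin{lem}\label{lem:sew}
Suppose that $w$ follows $Q$ and that, for a nondecreasing function $\varpi$,
\[
\|(Q_u-Q_s)_{vu}\|\le(v-u)^\al L^{1-\al}\varpi(L)\qquad\text{for all $s$ and $u<v$ in $\TT$.}
\]
Set $\bar\varpi(h)=\sum_{j\ge0}\varpi((2/3)^jh)$. Then, for all $s$ and $u<v$ in $\TT$,
\[
\|(w-Q_s)_{vu}\|\lesssim(v-u)^\al L^{1-\al}\bar\varpi(L).
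\]
\end{lem}

\begin{proof}
By the triangle inequality it is enough to treat $s=u$. Cut $[u,v]$ at a point of $\TT$ closest to its midpoint, and repeat this on each piece, leaving single steps of a grid uncut. A cut produces two pieces of relative length between $1/3$ and $2/3$. Let $\Sigma_j$ be the sum of $(Q_a)_{ba}$ over the pieces $[a,b]$ of generation $j$.

Cutting $[a,b]$ at $c$ adds $(Q_c-Q_a)_{bc}$ to the sum, and this term has norm at most $3(b-c)\varpi(b-a)$. Lemma \ref{lem:sum} gives
\[
\|\Sigma_{j+1}-\Sigma_j\|_{vu}\lesssim(v-u)\,\varpi\big((2/3)^j(v-u)\big).
\]
Now $\Sigma_0=(Q_u)_{vu}$. Since $w$ follows $Q$, Lemma \ref{lem:sum} also shows that $\Sigma_j\to w_{vu}$. It remains to sum over $j$.
\end{proof}

\begin{lem}\label{lem:diag}
Let $q$ be a two-parameter path on $\TT$, let $s\in\TT$, and let $\psi$ be nondecreasing. Suppose that $\|q_{vu}\|\le(v-u)^\al\psi(L)$ for all $u<v$ in $\TT$. Then for $t\in\TT$ and $h=|t-s|$,
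\begin{equation}\label{eq:diag}
|q_t^t-q_s^s|\lesssim h^\rho\sum_{j\ge0}2^{-j(1-\rho)}\psi(2^jh).
\end{equation}
For $\psi(L)=L^\mu$ with $0\le\mu<1-\rho$, the right hand side is of order $h^{\mu+\rho}$. If in addition $\TT=[0,T]$, then $r\mapsto q_s^r$ is continuous on $[s,t]$, with total variation $O(h^{\mu+\rho})$.
\end{lem}

\begin{proof}
Let $a=s\wedge t$, $b=s\vee t$ and $u_j=(b-2^jh)^+\in\TT$, so that $u_0=a$. Then
\[
q_b^b-q_a^a=q^b_{ba}+\sum_{j\ge1}\big(q^b_{u_{j-1}u_j}-q^a_{u_{j-1}u_j}\big).
\]
The first term of \eqref{eq:norm} bounds $q^b_{ba}$ and the term $j=1$ by a multiple of $h^\rho\psi(2h)$. If $j\ge2$ and $u_{j-1}>0$, then $a-u_{j-1}\ge2^{j-2}h$. The second term of \eqref{eq:norm} then bounds the $j$-th term by a multiple of $h(2^jh)^{-1-\ga}(2^jh)^\al\psi(2^jh)$. This proves \eqref{eq:diag}.

For the last claim, let $s<r<r'$ and cut $[0,s]$ at the points $(s-2^j(r-s))^+$, $j\ge0$. The second term of \eqref{eq:norm} gives $|q_s^{r'}-q_s^r|\lesssim(r'-r)(r-s)^{\mu+\rho-1}$. Continuity at $r=s$ follows from $|q_s^r-q_s^s|\le|q_r^r-q_s^s|+|q^r_{rs}|$.
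\end{proof}

\subsection{Definition and first properties}

Let $\bz=(z(\si))_{|\si|\le N}$ be a family of real two-parameter paths on $[0,T]$ which vanish at $t=0$. Let $G_t=\Gamma^\zeta$ with $\zeta(\si)=z_t^t(\si)$, and put
\[
X_{ts}([\phi]_a)=z_{ts}([G_s^{-1}\phi]_a),\qquad Z_{ts}([\phi]_a)=(z_t^t-z_s^s)([G_s^{-1}\phi]_a).
\]
Here $X_{ts}$ is defined for $s\le t$ and $Z_{ts}$ for all $s,t$. By \eqref{eq:Gamma} we have $G_s^{-1}[\phi]_a=[G_s^{-1}\phi]_a-z_s^s([G_s^{-1}\phi]_a)\one$. Applying $G_t$, we see that $\Gamma_{ts}:=G_tG_s^{-1}$ satisfies \eqref{eq:Gamma} with $\zeta=Z_{ts}$. Thus $\Gamma_{ts}=\Gamma^{Z_{ts}}$. The definitions also give Chen's relation in the form
\begin{equation}\label{eq:chen}
z_{vu}([G_s^{-1}\phi]_a)=X_{vu}([\Gamma_{us}\phi]_a).
\end{equation}

\begin{defn}\label{def:rp}
We call $\bz$ a \emph{Volterra rough path} of regularity $(\al,\ga)$ if
\[
\|\bz\|:=\max_\si\sup_{s<t}\frac{\|X_{ts}(\si)\|}{(t-s)^{|\si|\rho+\ga}}<\infty .
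\]
The distance $\|\bz;\bar\bz\|$ is given by the same formula with $X-\bar X$ in place of $X$.
\end{defn}

The model is a smooth path $x$, with its canonical lift
\[
z_t^\tau([\si_1\cdots\si_j]_a)=\int_0^tk(\tau,r)\prod_iz_r^r(\si_i)\,dx_r^a .
\]
In this case $X^\tau_{ts}([\si_1\cdots\si_j]_a)=\int_s^tk(\tau,r)\prod_iZ_{rs}(\si_i)\,dx^a_r$.

\begin{lem}\label{lem:Z}
For Volterra rough paths $\bz,\bar\bz$ and all $s,t$,
\[
|Z_{ts}(\si)|\lesssim|t-s|^{|\si|\rho},\qquad|Z_{ts}(\si)-\bar Z_{ts}(\si)|\lesssim\|\bz;\bar\bz\|\,|t-s|^{|\si|\rho}.
\]
These bounds only use the trees with at most $|\si|$ vertices. Moreover $X^\tau_{ts}$ is continuous in $(s,t)$.
\end{lem}

\begin{proof}
We use induction on $|\si|$. Let $\si=[\phi]_a$ and $q=z([G_s^{-1}\phi]_a)$. The induction hypothesis gives $|\Gamma_{us}\phi|_l\lesssim|u-s|^{(|\phi|-l)\rho}$. By \eqref{eq:chen} we get $\|q_{vu}\|\lesssim(v-u)^\al L^{|\phi|\rho}$, and Lemma \ref{lem:diag} applies because $|\si|\rho<1$. In the same way $\|(q-\bar q)_{vu}\|\lesssim\|\bz;\bar\bz\|(v-u)^\al L^{|\phi|\rho}$, which yields the second bound. Finally $G_s$ is continuous by the first bound, and \eqref{eq:chen} with $s=0$ gives $|z_{vu}^\tau|\lesssim(v-u)^\rho$.
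\end{proof}

When $\rho>1/3$, a Volterra rough path in the sense of \cite{HT} is a pair $(\bz^1,\bz^2)$ which satisfies in particular $\|\bz^j_{ts}\|\lesssim(t-s)^{j\rho+\ga}$ and
\[
\bz^{2,\tau}_{ts}-\bz^{2,\tau}_{tu}-\bz^{2,\tau}_{us}=\int_u^tdz_r^\tau\otimes z^r_{us},\qquad\text{where } z_t^\tau=\bz^{1,\tau}_{t0}\text{ and }\bz^1_{ts}=z_{ts}.
\]

\begin{prop}\label{prop:HT}
For such a pair, $z_t(\bullet_a)=(\bz^1_{t0})^a$ and, if $N=2$, $z_t([\bullet_b]_a)=(\bz^2_{t0})^{ab}$ define a Volterra rough path in the sense of Definition \ref{def:rp}.
\end{prop}

\begin{proof}
Here $N\le2$, and only the second level has to be checked. By Lemma \ref{lem:diag}, $r\mapsto z_s^r$ is continuous on $[s,t]$, with variation $O((t-s)^\rho)$. Since $G_s^{-1}\bullet_b=\bullet_b-z_s^s(\bullet_b)\one$, an integration by parts shows that the second level of $X_{ts}^\tau$ is
\begin{equation}\label{eq:X2}
\bz^{2,\tau}_{ts}+\int_s^tdz^\tau_r\otimes(z_s^r-z_s^s)=\bz^{2,\tau}_{ts}+\int_s^tz^\tau_{tr}\otimes d_rz_s^r .
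\end{equation}
As $(t-r)/(\tau-r)\le(t-s)/(\tau-s)$, we have $\|z_{tr}\|_{ts}\lesssim(t-s)^\al$. Hence \eqref{eq:X2} has norm $O((t-s)^{2\rho+\ga})$.
\end{proof}

\subsection{Existence of lifts}

In this subsection $k$ is $\cC^2$ off the diagonal, with
\[
|\partial_\tau^i\partial_r^jk(\tau,r)|\lesssim(\tau-r)^{-\ga-i-j},\qquad i,j\in\{0,1\}.
\]
Let $g\in\cC^\beta$ with $\ga<\beta\le1$. We define the two-parameter path $(Kg)_t^\tau=\int_0^tk(\tau,r)\,dg_r$ by integration by parts:
\[
(Kg)^\tau_{ts}=k(\tau,s)(g_t-g_s)+\int_s^t\partial_rk(\tau,r)(g_t-g_r)\,dr .
\]
Using $(t-r)/(\tau-r)\le(t-s)/(\tau-s)$ for the first term of \eqref{eq:norm}, and $\tau-r\ge(\tau-t)\vee(t-r)$ for the second, we get
\begin{equation}\label{eq:K}
\|(Kg)_{ts}\|\lesssim[g]_{\beta;[s,t]}\,(t-s)^\beta,
\end{equation}
where $[g]_{\beta;[s,t]}$ is the H\"older seminorm on $[s,t]$. We say that $\bz$ is \emph{above} $(k,x)$ if $z(\bullet_a)=Kx^a$ for all $a$.

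We use the following form of the sewing lemma \cite[Theorems 2.1 and 2.2]{BZ}. Let $A_{ts}$ be continuous and satisfy $|A_{ts}-A_{tu}-A_{us}|\lesssim(t-s)^\nu$ for $s\le u\le t$, where $\nu>0$ and $\nu\ne1$. Then there is a path $I$ with $|I_t-I_s-A_{ts}|\lesssim(t-s)^\nu$.

\begin{prop}\label{prop:lift}
If $x\in\cC^\al$ and $p$ is not an integer, there is a Volterra rough path above $(k,x)$.
\end{prop}

\begin{proof}
We construct paths $x(\si)\in\cC^\al$ by induction on $|\si|$, starting from $x(\bullet_a)=x^a$, and we set $z(\si)=Kx(\si)$. We require that $\hat x_{ts}([\phi]_a):=x_{ts}([G_s^{-1}\phi]_a)$ be $O((t-s)^{\al+|\phi|\rho})$, where $x_{ts}=x_t-x_s$.

Suppose that this bound and the bound of Definition \ref{def:rp} hold for the trees with at most $j<N$ vertices. Let $|\phi|=j$ and $A_{ts}=x_{ts}([G_s^{-1}\phi-\phi]_a)$. This involves only known paths, and $|A_{ts}|\lesssim(t-s)^\al$. By Lemma \ref{lem:Z},
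\[
A_{ts}-A_{tu}-A_{us}=\hat x_{tu}([\Gamma_{us}\phi-\phi]_a)=O\big((t-s)^{\al+j\rho}\big).
\]
The exponent $\al+j\rho=(j+1)\rho+\ga$ is not $1$, because $j+1\ne p$. So the sewing lemma provides $I$, and $x([\phi]_a)=-I$ lies in $\cC^\al$ and has the required property. For $s\le u<v\le t$ we deduce that
\[
x_{vu}([G_s^{-1}\phi]_a)=\hat x_{vu}([\Gamma_{us}\phi]_a)=O\big((v-u)^\al(t-s)^{j\rho}\big).
\]
Now \eqref{eq:K} gives $\|X_{ts}([\phi]_a)\|\lesssim(t-s)^{\al+j\rho}$, which closes the induction.
\end{proof}

\section{Non-linear Volterra equations}\label{sec:eq}

We now prove Theorem \ref{thm:pos}. All the estimates are reduced to a bound on one remainder along the diagonal. No fixed point argument on small intervals is needed.

\subsection{Notion of solution}

\begin{defn}\label{def:sol}
A two-parameter path $y$ on $[0,T]$, with $y_0^\tau=y_0$ and diagonal $Y_t=y_t^t$, is a \emph{solution} of \eqref{eq:main} if
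\[
\|y_{ts}-X_{ts}([\bF(Y_s)])\|\le(t-s)\,\epsilon(t-s),\qquad s<t,
\]
for a bounded function $\epsilon$ which tends to $0$ at $0$.
\end{defn}

By Lemma \ref{lem:sum}, a solution satisfies
\begin{equation}\label{eq:riemann}
y_t^\tau=y_0+\lim_{|\mathcal P|\to0}\sum_{[u,v]\in\mathcal P}X^\tau_{vu}([\bF(Y_u)]),
\end{equation}
where $\mathcal P$ runs over the partitions of $[0,t]$. For the canonical lift of a smooth path, the trees with two or more vertices contribute $o(t-s)$, and we recover the classical equation. The next proposition is not used in the sequel.

\begin{prop}\label{prop:same}
Let $\rho>1/3$ and $f\in\cC_b^4$. The solution $y$ constructed in \cite{HT} is a solution in the sense of Definition \ref{def:sol}, for the rough path of Proposition \ref{prop:HT}.
\end{prop}

\begin{proof}
Fix $s<t$, and put $h=t-s$, $A^r=Df(y_s^r)$ and $B^r=f(y_s^r)$. According to \cite[Section 5]{HT}, we have $\|y_{ts}\|\lesssim h^\al$ and
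\[
\|y_{ts}-\bz^1_{ts}*B-\bz^2_{ts}*(A^{\cdot_1}B^{\cdot_2})\|\lesssim h^{3\rho+\ga},
\]
where $*$ is the convolution product of \cite[Section 4.2]{HT}. By Lemma \ref{lem:diag}, $A$ and $B$ are continuous on $[s,t]$, with variation $O(h^\rho)$. Let $dA,dB$ be their Stieltjes measures, to which we add the atoms $A^s,B^s$ at $s$. Insert $A^r=\int_{[s,r]}dA$ and $B^r=\int_{[s,r]}dB$ in the Riemann sums which define $*$. The sums telescope by Chen's relation, up to one incomplete interval whose contribution vanishes with the mesh. We obtain
\[
\bz^1_{ts}*B=\int\bz^1_{tb}\,dB(b),\qquad\bz^2_{ts}*(A^{\cdot_1}B^{\cdot_2})=\iint\big(\bz^2_{tb}-\bz^2_{a\vee b,\,b}\big)\,dA(a)\,dB(b).
\]
The second product is therefore $\bz^2_{ts}A^sB^s+O(h^{3\rho+\ga})$, and $\|y_{ts}-\bz^1_{ts}f(Y_s)\|\lesssim h^{2\rho+\ga}$. This is the claim when $N=1$, since then $2\rho+\ga>1$.

If $N=2$, then $2\rho<1$, and Lemma \ref{lem:diag} applies to $y-f(Y_s)z$ with $\mu=\rho$. It follows that $r\mapsto B^r-A^sB^sz_s^r$ has variation $O(h^{2\rho})$. Comparing with \eqref{eq:X2}, we get $\|y_{ts}-X_{ts}([\bF(Y_s)])\|\lesssim h^{3\rho+\ga}$, and $3\rho+\ga>1$.
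\end{proof}

To a two-parameter path $y$ on $\TT$ we associate
\[
Q_s=z([G_s^{-1}\bF(Y_s)]),\qquad R_{ts}=Y_t-\Phi(Y_s,Z_{ts}),\qquad S_{ts}=\bF(Y_t)-\Gamma_{ts}\bF(Y_s).
\]
A solution is a path on $[0,T]$ which starts at $y_0$ and follows $Q$. On the grid $\TT_j$ the same requirement defines $y$ recursively, and we call this path the \emph{Euler scheme}. The definitions and \eqref{eq:chen} give three identities:
\begin{align}
R_{ts}&=(y-Q_s)_t^t-(y-Q_s)_s^s,\label{eq:id1}\\
(Q_u-Q_s)_{vu}&=X_{vu}([S_{us}]),\label{eq:id2}\\
S_{us}&=\bF(Y_u)-\bF(Y_u-R_{us})+\cE(Y_s,Z_{us}).\label{eq:id3}
\end{align}
We will also use the bound
\begin{equation}\label{eq:XS}
\|X_{vu}([\bG])\|\lesssim(v-u)^\al\sum_{l\le n}L^{l\rho}|\bG|_l .
\end{equation}
In the rest of this section $\om=\om_\ka$ and $\Omega(r)=r^{p-N}\om(r)$. Note that
\begin{equation}\label{eq:Omega}
L^{n\rho}\,\Omega(L^\rho)\asymp L^{1-\al}\om(L).
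\end{equation}

\subsection{A priori bound and existence}

\begin{prop}\label{prop:apriori}
Let $f\in\cC_b^{p-1;\ka}$ with $\ka>1$, and let $y$ be a solution or an Euler scheme. Then, uniformly in $\TT$,
\begin{gather}
|R_{ts}|\lesssim|t-s|^{1-\ga},\qquad|Y_t-Y_s|\lesssim|t-s|^\rho,\label{eq:ap1}\\
\|y_{ts}-X_{ts}([\bF(Y_s)])\|\lesssim(t-s)\,\om_{\ka-1}(t-s).\label{eq:ap2}
\end{gather}
\end{prop}

\begin{proof}
The function $\bF$ is bounded. Its components of degree $l<n$ are Lipschitz, and its component of degree $n$ has modulus of continuity $C\Omega$. We combine \eqref{eq:id2}--\eqref{eq:XS} with Lemma \ref{lem:Z} and Lemma \ref{lem:taylor}(i), taking $\eta=L^\rho$. This gives
\begin{equation}\label{eq:coh}
\|(Q_u-Q_s)_{vu}\|\lesssim(v-u)^\al\Big[L^{1-\al}\om(L)+|R_{us}|\wedge1+L^{n\rho}\Omega(|R_{us}|)\Big].
\end{equation}
Set $\cR=1+\sup_{s\ne t}|R_{ts}|/|t-s|^{1-\ga}$.

\emph{Step 1: $\cR$ is finite.} This is clear on a grid, so let $y$ be a solution. In this step the constants may depend on $y$. We have $\|y_{vu}\|\lesssim(v-u)^\al$, so Lemma \ref{lem:diag} gives $|Y_t-Y_s|\lesssim|t-s|^\rho$, and hence $|R_{ts}|\lesssim|t-s|^\rho$.

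Suppose that $|R_{ts}|\lesssim|t-s|^\mu$ for some $\mu\ge\rho$. By Definition \ref{def:sol}, \eqref{eq:coh} and \eqref{eq:Omega},
\[
\|(y-Q_s)_{vu}\|\lesssim(v-u)^\al L^{\mu\wedge(1-\al)}.
\]
Lemma \ref{lem:diag} and \eqref{eq:id1} then improve $\mu$ to $(\mu+\rho)\wedge(1-\ga)$. We reach $1-\ga$ after finitely many iterations.

\emph{Step 2: Uniform bound.} Choose $\nu<1$ larger than both $p-N$ and $(1-\al)/(1-\ga)$. Since $|R_{us}|\le\cR L^{1-\ga}\lesssim\cR L^\rho$, we have
\[
|R_{us}|\wedge1\le\cR^\nu L^{\nu(1-\ga)}\lesssim\cR^\nu L^{1-\al}\om(L),\qquad\Omega(|R_{us}|)\lesssim\cR^\nu\,\Omega(L^\rho).
\]
By \eqref{eq:coh} and \eqref{eq:Omega}, Lemma \ref{lem:sew} applies with $\varpi=C\cR^\nu\om$. As $\ka>1$, we have $\bar\varpi\lesssim\cR^\nu\om_{\ka-1}$, and so
\[
\|(y-Q_s)_{vu}\|\lesssim\cR^\nu(v-u)^\al L^{1-\al}\om_{\ka-1}(L).
\]
Lemma \ref{lem:diag} with $\mu=1-\al$, together with \eqref{eq:id1}, yields $\cR\lesssim\cR^\nu$. Hence $\cR\lesssim1$, and \eqref{eq:ap1} and \eqref{eq:ap2} follow.
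\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(i)]
Let $y^j$ be the Euler scheme on $\TT_j$. By \eqref{eq:ap1}, along a subsequence the diagonals $Y^j$ converge at every dyadic point to a $\rho$-H\"older function $Y$ on $[0,T]$.

Let $t\in\TT_i$ and $j\ge i$. By \eqref{eq:ap2} and Lemma \ref{lem:sum}, $y^j_{t0}$ differs by $O(\om_{\ka-1}(2^{-i}))$ from the sum of $X_{vu}([\bF(Y^j_u)])$ over the steps $[u,v]\subset[0,t]$ of $\TT_i$. This sum converges along our subsequence, and $i$ may be taken arbitrarily large. Therefore $y_t^{j,\tau}$ has a limit $y_t^\tau$ for all dyadic $t$ and all $\tau\ge t$, and \eqref{eq:ap2} holds for $y$ and $Y$ at dyadic times.

In particular $|y^\tau_{ts}|\lesssim(t-s)^\rho$, so each $y^\tau_\cdot$ extends continuously to $[0,\tau]$. The bound \eqref{eq:ap2} extends to all times by the continuity of $X$. Finally $t\mapsto y_t^t$ is continuous by Lemma \ref{lem:diag}, so it equals $Y$. Thus $y$ is a solution.
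\end{proof}

\subsection{Uniqueness and stability}

Assume now that $f\in\cC_b^{p;\ka}$, with either $\ka=\ga$ or $\ka>1$. Since $\cC_b^{p;\ka}\subset\cC_b^{p-1;2}$, solutions exist and satisfy \eqref{eq:ap1}. Let $y$ and $\bar y$ be solutions for the data $(y_0,\bz)$ and $(\bar y_0,\bar\bz)$, and set
\[
\Delta(t)=\|\bz;\bar\bz\|+\sup_{s\le t}|Y_s-\bar Y_s|,\qquad
\Lambda(r)=\begin{cases}\log^{1-\ga}(e+1/r)&\text{if }\ka=\ga,\\ 1&\text{if }\ka>1.\end{cases}
\]

\begin{prop}\label{prop:diff}
Let $\Delta=\Delta(t_*)>0$ and $\Lambda=\Lambda(\Delta)$. For $s<t\le t_*$ and $h=t-s$,
\[
|(Y_t-\bar Y_t)-(Y_s-\bar Y_s)|\lesssim\Delta\,(h^\rho+\Lambda h^{1-\ga}),\qquad\|(y-\bar y)_{ts}\|\lesssim\Delta\Lambda h^\al .
\]
\end{prop}

\begin{proof}
We work on $\TT=[0,t_*]$. Let $\eps=\min\{\ga/2,(N+1-p)\rho\}\in(0,\rho]$, and set
\[
\cR=\sup_{s\ne t}\frac{|R_{ts}-\bar R_{ts}|}{|t-s|^{1-\ga}},
\]
which is finite by \eqref{eq:ap1}. The derivative $D\bF$ is bounded. It is Lipschitz in degree $l<n$, and it has modulus $C\Omega$ in degree $n$.

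\emph{Step 1: Two bounds on $S$.} By \eqref{eq:id3}, \eqref{eq:ap1} and Lemma \ref{lem:taylor}(ii),
\begin{equation}\label{eq:Sabs}
\sum_lL^{l\rho}\big(|S_{us}|_l+|\bar S_{us}|_l\big)\lesssim L^{1-\ga}+L^{N\rho}\lesssim L^{1-\al+\eps}.
\end{equation}
Next write $R=R_{us}$, $\bar R=\bar R_{us}$ and $Y^\vartheta=\bar Y_u+\vartheta(Y_u-\bar Y_u)$. The difference between $\bF(Y_u)-\bF(Y_u-R)$ and $\bF(\bar Y_u)-\bF(\bar Y_u-\bar R)$ equals
\[
\int_0^1\big[D\bF(Y^\vartheta)-D\bF(Y^\vartheta-R)\big]d\vartheta\,(Y_u-\bar Y_u)+\bF(\bar Y_u-\bar R)-\bF(\bar Y_u-R).
\]
The bracket is $O(L^{1-\ga})$ in degree $l<n$ and $O(\Omega(L^\rho))$ in degree $n$. The last difference is $O(\cR L^{1-\ga})$. We bound the difference of the terms $\cE$ by Lemmas \ref{lem:taylor}(ii) and \ref{lem:Z}. Using \eqref{eq:Omega}, we arrive at
\begin{equation}\label{eq:Sdiff}
\sum_lL^{l\rho}|S_{us}-\bar S_{us}|_l\lesssim L^{1-\al}\big(\Delta\,\om(L)+\cR L^\rho\big).
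\end{equation}

\emph{Step 2: Sewing.} By \eqref{eq:id2}, the relevant increment for $Q-\bar Q$ is
\[
X_{vu}([S_{us}])-\bar X_{vu}([\bar S_{us}])=X_{vu}([S_{us}-\bar S_{us}])+(X_{vu}-\bar X_{vu})([\bar S_{us}]).
\]
We estimate the left hand side by \eqref{eq:Sabs}, and the right hand side by \eqref{eq:Sdiff} and \eqref{eq:Sabs}. Taking the smaller bound, we see that Lemma \ref{lem:sew} applies to $y-\bar y$ and $Q-\bar Q$ with
\[
\varpi(L)=C\min\{\Delta\,\om(L),L^\eps\}+C\cR L^\eps .
\]
Choose an integer $J\asymp\log(e+1/\Delta)$ such that $(2/3)^{J\eps}\le\Delta$. In the series $\bar\varpi$, use the first term of the minimum for $j\le J$ and the second for $j>J$. This gives
\[
\bar\varpi(L)\lesssim\Delta\sum_{j\le J}(1+j)^{-\ka}+\Delta+\cR L^\eps\lesssim\Delta\Lambda+\cR L^\eps ,
\]
and therefore
\begin{equation}\label{eq:sewdiff}
\|(y-\bar y-Q_s+\bar Q_s)_{vu}\|\lesssim(v-u)^\al L^{1-\al}(\Delta\Lambda+\cR L^\eps).
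\end{equation}

\emph{Step 3: Conclusion.} Since $1-\al+\eps<1-\rho$, Lemma \ref{lem:diag} and \eqref{eq:id1} turn \eqref{eq:sewdiff} into
\[
|R_{ts}-\bar R_{ts}|\le C|t-s|^{1-\ga}\big(\Delta\Lambda+\cR|t-s|^\eps\big).
\]
We use this when $C|t-s|^\eps\le1/2$. For the other pairs $(s,t)$ we use the bound $|R_{ts}-\bar R_{ts}|\lesssim\Delta$, which follows from the definition of $R$. We get $\cR\le C'\Delta\Lambda+\cR/2$, that is $\cR\lesssim\Delta\Lambda$.

The first claim now follows from $Y_t-Y_s=Z_{ts}([\bF(Y_s)])+R_{ts}$ and Lemma \ref{lem:Z}. The second follows from \eqref{eq:sewdiff}, because $\|(Q_s-\bar Q_s)_{ts}\|\lesssim\Delta h^\al$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(ii) and (iii)]
The function $\Delta$ is continuous and nondecreasing. Suppose that $\Delta(t)=2\Delta(s)>0$. Proposition \ref{prop:diff} with $t_*=t$ gives $1\lesssim(t-s)^\rho+\Lambda(\Delta(t))(t-s)^{1-\ga}$. Since $\Lambda\ge1$, there is $c>0$ such that
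\begin{equation}\label{eq:doubling}
t-s\ge c\,\Lambda(\Delta(t))^{-1/(1-\ga)} .
\end{equation}

Let $\ka=\ga$, and let the two solutions have the same data, so that $\Delta(0)=0$. If $\Delta(T)>0$, choose times $t_0>t_1>\cdots$ with $\Delta(t_j)=2^{-j}\Delta(T)$. By \eqref{eq:doubling},
\[
t_j-t_{j+1}\ge\frac{c}{\log(e+2^j/\Delta(T))}.
\]
The right hand side is not summable, which is absurd. Hence $Y=\bar Y$, and $y=\bar y$ by \eqref{eq:riemann}.

If $\ka>1$, then \eqref{eq:doubling} shows that $\Delta$ doubles at most $T/c$ times, so $\Delta(T)\lesssim\Delta(0)$. Proposition \ref{prop:diff} then gives the precise form of (iii):
\[
\sup_t|Y_t-\bar Y_t|+\sup_{s<t}\frac{\|(y-\bar y)_{ts}\|}{(t-s)^\al}\lesssim|y_0-\bar y_0|+\|\bz;\bar\bz\| .\qedhere
\]
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $k(\tau,r)=(\tau-r)^{-\ga}$. We prove parts (i) and (ii) of Theorem \ref{thm:neg}; its last assertion is Proposition \ref{prop:lift}. Our coefficients are chosen so that $\bF=f\one$ along the paths of interest. This is why the choice of the lift plays no role.

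\subsection{The driving signal}

We need two classical theorems. The first is due to Assouad \cite{As}: there are $d_0$ and a curve $\Theta:[0,T]\to\RR^{d_0}$ with $\Theta_0=0$ and
\[
|\Theta_t-\Theta_s|\asymp|t-s|^\rho .
\]
The second is Whitney's extension theorem with a modulus of continuity (see \cite{Gl} and \cite[Chapter VI]{St}). Let $\theta,\ka>0$ and let $\Sigma$ be a compact subset of a Euclidean space. Let $(P_v)_{v\in\Sigma}$ be polynomials of degree at most $\lfloor\theta\rfloor$, with bounded coefficients, such that
\begin{equation}\label{eq:whitney}
|D^j(P_v-P_w)(v)|\lesssim|v-w|^{\theta-j}\om_\ka(|v-w|),\qquad v,w\in\Sigma,\quad0\le j\le\lfloor\theta\rfloor .
\end{equation}
Then there is $g\in\cC_b^{\theta;\ka}$ whose Taylor polynomial of order $\lfloor\theta\rfloor$ at each $v\in\Sigma$ is $P_v$.

Our signal is $x=(x^\circ,\xi)\in\RR^{d_0+1}$, where
\[
x^\circ_t=\frac{\sin\pi\ga}{\pi}\int_0^t(t-r)^{\ga-1}\Theta_r\,dr,\qquad\xi_t=\sum_{j\ge1}2^{-j\al}\sin(2^jt).
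\]
The Weierstrass function $\xi$ is in $\cC^\al$. So is $x^\circ$, because fractional integration of order $\ga$ maps the functions of $\cC^\rho$ which vanish at $0$ into $\cC^{\rho+\ga}$ \cite[Theorem 3.1]{SKM}. Abel's formula gives
\[
\int_0^t(Kx^\circ)_r^r\,dr=\int_0^t(t-r)^{-\ga}x_r^\circ\,dr=\int_0^t\Theta_r\,dr ,
\]
so that $(Kx^\circ)_t^t=\Theta_t$.

The state space is $\RR^{d_0}\times\RR^{m_0}$. With $(\mathbf e_a)$ the canonical basis of $\RR^{d_0}$, we take
\begin{equation}\label{eq:fields}
f_a=(\mathbf e_a,0)\quad\text{for }a\le d_0,\qquad f_{d_0+1}=(0,g),
\end{equation}
where $g$ remains to be chosen. By \eqref{eq:riemann}, the first block of any solution is $Kx^\circ$, and its diagonal is $\Theta$.

Fix $\beta\in(\ga,\al)$ and put $\phi_j(t)=2^{-j(1-\al)}\cos(2^jt)$. Both examples rest on the fact that each $\phi_j$ produces the same drift when integrated against $\xi$.

\begin{lem}\label{lem:res}
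For $\chi\in\cC^1$, $j\ge1$ and $s<t$,
\[
\Big|\int_s^t\chi\phi_j\,d\xi-\frac12\int_s^t\chi_r\,dr\Big|\lesssim\big(\|\chi\|_\infty+\|\chi'\|_{L^1}\big)\,2^{-j(1-\beta)}(t-s)^\beta .
\]
\end{lem}

\begin{proof}
The $i$-th term of $\xi$ contributes $2^{(i-j)(1-\al)}\int_s^t\chi_r\cos(2^jr)\cos(2^ir)\,dr$. Expand the product of cosines. The zero frequency occurs only for $i=j$, and it gives $\frac12\int_s^t\chi$. Every other frequency is at least $2^{(i\vee j)-1}$ in absolute value. Up to the factor $\|\chi\|_\infty+\|\chi'\|_{L^1}$, the corresponding integral is bounded by a multiple of
\[
(t-s)\wedge2^{-(i\vee j)}\le(t-s)^\beta2^{-(i\vee j)(1-\beta)}.
\]
Since $\beta<\al<1$, we have $\sum_i2^{(i-j)(1-\al)}2^{-(i\vee j)(1-\beta)}\lesssim2^{-j(1-\beta)}$.
\end{proof}

\subsection{Failure of existence}

\begin{proof}[Proof of Theorem \ref{thm:neg}(i)]
Take $m_0=1$ and $a=\sum_{j\ge1}j^{-1}\phi_j$. Let $a^J$ be the sum of the first $J$ terms. Then
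\[
\|(a^J)'\|_\infty\lesssim2^{J\al}/J,\qquad\|a-a^J\|_\infty\lesssim2^{-J(1-\al)}/J .
\]
It follows that $|a_t-a_s|\lesssim|t-s|^{1-\al}\om_1(|t-s|)$. As $1-\al=(p-1)\rho$, the constant polynomials $P_{\Theta_t}=a_t$ satisfy \eqref{eq:whitney} with $\theta=p-1$ and $\ka=1$. We obtain $g\in\cC_b^{p-1;1}$, a function of the first block only, with $g(\Theta_t)=a_t$ and $D^jg(\Theta_t)=0$ for $1\le j\le n$.

Suppose that there is a solution on $[0,T']$, and fix $0<t<\tau\le T'$. Along this solution $\bF=f\one$. By \eqref{eq:riemann}, the sums $\sum a_u(K\xi)^\tau_{vu}$ over the partition of $[0,t]$ into $2^J$ equal steps must converge as $J\to\infty$.

Put $\chi_r=(\tau-r)^{-\ga}$, which is smooth on $[0,t]$. On each step $[u,v]$ we have
\[
|(a_u-a_u^J)(K\xi)^\tau_{vu}|+\Big|\int_u^v\chi_r(a_r^J-a_u^J)\,d\xi_r\Big|\lesssim2^{-J},
\]
with a constant depending on $t$ and $\tau$. By Lemma \ref{lem:res}, our sum therefore equals
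\[
\int_0^t\chi a^Jd\xi+O(1)=\frac12\Big(\sum_{j\le J}\frac1j\Big)\int_0^t\chi_r\,dr+O(1).
\]
This tends to infinity, a contradiction.
\end{proof}

\subsection{Failure of uniqueness}

We will produce a nonzero solution of a linear equation $H_t=\int_0^t(t-r)^{-\ga}A_rH_r\,d\xi_r$ in $\RR^2$. The two coordinates of $H$ drive each other in turn, on intervals which accumulate at $0$. This makes the matrices $A_t$ nilpotent, and so removes all the higher order terms from $\bF$.

\begin{proof}[Proof of Theorem \ref{thm:neg}(ii)]
We may assume $0<\ka<\ga$. Take $m_0=2$. The proof has four steps, and its constants do not depend on the index $i$.

\emph{Step 1: Building blocks.} Let $\delta_i=i^{-(1-\ka)/(1-\ga)}$. This sequence is summable because $\ka<\ga$, and $i\delta_i^{1-\ga}=i^\ka$. Set $t_i=\sum_{l\ge i}\delta_l$ and $I_i=[t_{i+1},t_i]$. Let $\chi_i$ be a smooth function with values in $[0,1]$, supported in the middle half of $I_i$, equal to $1$ on its middle third, and such that $|\chi_i'|\lesssim1/\delta_i$. Put
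\[
c_i=\sum_{j=i+1}^{2i}\phi_j,\qquad W_i(t)=\int_0^t\chi_ic_i\,d\xi,\qquad H_i(t)=(KW_i)_t^t .
\]
We have $|c_i|\lesssim2^{-i(1-\al)}$ and
\begin{equation}\label{eq:ci}
|c_i(t)-c_i(s)|\lesssim|t-s|^{1-\al}\wedge4^{i\al}|t-s| .
\end{equation}
By Lemma \ref{lem:res}, $W_i-\frac i2\int_0^\cdot\chi_i$ has $\beta$-H\"older norm $O(2^{-i(1-\beta)})$. Hence $|W_i|\lesssim i$, and \eqref{eq:K} gives
\[
H_i(t)=\frac i2\int_0^t(t-r)^{-\ga}\chi_i(r)\,dr+O(2^{-i(1-\beta)}).
\]
The function $H_i$ vanishes on $[0,t_{i+1}]$. For large $i$ it satisfies
\begin{equation}\label{eq:Hi}
-C2^{-i(1-\beta)}\le H_i\le Ci^\ka\ \text{ everywhere},\qquad H_i\ge ci^\ka\ \text{ on }I_{i-1},
\end{equation}
with $c>0$. For the last bound we used that $t-r\lesssim\delta_i$ when $t\in I_{i-1}$ and $r\in I_i$.

\emph{Step 2: The second solution.} Let $\bb_i=(1,0)^\top$ for even $i$ and $\bb_i=(0,1)^\top$ for odd $i$. Fix a large $i_0$, take $T=t_{i_0}$, and set
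\[
\varphi=\sum_{i\ge i_0}8^{-i}\chi_ic_i\,\bb_i,\qquad W=\int_0^\cdot\varphi\,d\xi,\qquad H_t=(KW)^t_t=\sum_{i\ge i_0}8^{-i}H_i(t)\,\bb_i .
\]
The function $\varphi$ is Lipschitz, by \eqref{eq:ci}. On $I_i$ only the indices $l\ge i$ contribute to $H$. If $i_0$ is large enough, \eqref{eq:Hi} shows that on $I_i$
\begin{equation}\label{eq:Di}
|H|\lesssim8^{-i}i^\ka,\qquad D_i:=\bb_{i+1}^\top H=\sum_{l=i+1,i+3,\dots}8^{-l}H_l\gtrsim8^{-i}i^\ka .
\end{equation}
Let $t$ be in the middle half of $I_i$ and $l>i$. Then $H_l'(t)=-\ga\int_{I_l}(t-r)^{-1-\ga}dW_l(r)$, where $t-r\ge\delta_i/4$. An integration by parts gives $|H_l'(t)|\lesssim l\delta_i^{-1-\ga}$, so $|D_i'(t)|\lesssim8^{-i}i^C$. Consequently $q_i=8^{-i}\chi_i/D_i$ is a $\cC^1$ function supported in $I_i$, with $|q_i|\lesssim i^{-\ka}$ and $|q_i'|\lesssim i^C$. Define
\[
A_t=\sum_{i\ge i_0}q_i(t)c_i(t)\,\bb_i\bb_{i+1}^\top .
\]
The summands have disjoint supports, and so
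\begin{equation}\label{eq:alg}
A_tH_t=\varphi_t,\qquad A_t^2=0 .
\end{equation}

\emph{Step 3: The coefficient.} We claim that for all $s,t\in[0,T]$, with $h=|t-s|$,
\begin{equation}\label{eq:A}
|A_t-A_s|\lesssim h^{1-\al}\om_\ka(h),\qquad|A_t-A_s|\,|H_t|\lesssim h .
\end{equation}
By \eqref{eq:ci} and $i^C2^{-i(1-\al)}\lesssim1$, the increment of $q_ic_i$ is bounded by a multiple of
\[
i^{-\ka}\big(h^{1-\al}\wedge4^{i\al}h\big)+h .
\]
If $h\ge8^{-i}$, then $i^{-\ka}\lesssim\om_\ka(h)$. If $h<8^{-i}$, then $4^{i\al}h\le h^{1-2\al/3}$. In both cases we get $O(h^{1-\al}\om_\ka(h))$. At most two summands of $A$ are nonzero at $s$ or $t$, so the first bound follows.

For the second bound, $H_0=0$, so we may assume that $t\in I_i$. If $h\ge\delta_{i+1}$, then $|H_t|\lesssim h$ by \eqref{eq:Di}, and $A$ is bounded. Otherwise $s,t\ge t_{i+2}$. On $[t_{i+2},T]$ the Lipschitz constant of $A$ is $O(4^i)$, and $4^i|H_t|\lesssim1$. This proves \eqref{eq:A}.

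Consider the compact set
\[
\Sigma=\{(\Theta_t,0):t\le T\}\cup\{(\Theta_t,H_t):t\le T\}.
\]
To a point $v=(\Theta_t,\eta)$ of $\Sigma$ we attach the linear map $P_v(\vartheta,\eta')=A_t\eta'$. If $w\in\Sigma$ has first block $\Theta_s$, then $h^\rho\lesssim|v-w|$. By \eqref{eq:A},
\begin{align*}
|(P_v-P_w)(v)|&\lesssim h\lesssim h^{1-\ga}\om_\ka(h)\lesssim|v-w|^p\om_\ka(|v-w|),\\
|D(P_v-P_w)|&\lesssim h^{1-\al}\om_\ka(h)\lesssim|v-w|^{p-1}\om_\ka(|v-w|).
\end{align*}
The higher derivatives vanish. Thus \eqref{eq:whitney} holds with $\theta=p$, and we get $g\in\cC_b^{p;\ka}$ with these Taylor polynomials. Let $f$ be given by \eqref{eq:fields}.

\emph{Step 4: Verification.} Let $v=(\Theta_t,\eta)\in\Sigma$. The derivatives of $f$ of order between $2$ and $N$ vanish at $v$. Moreover $Dg(v)f_a(v)=0$ for $a\le d_0$, and $Dg(v)f_{d_0+1}(v)=A_t^2\eta=0$. Hence $f(v)\one$ solves \eqref{eq:F}, which means that $\bF(v)=f(v)\one$. For every rough path above $(k,x)$ we therefore have
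\[
X_{ts}([\bF(v)])=\big((Kx^\circ)_{ts},\,g(v)(K\xi)_{ts}\big),\qquad v\in\Sigma .
\]
Since $g(\Theta_s,0)=0$, the path $(Kx^\circ,0)$ is a solution. Next, $g(\Theta_s,H_s)=\varphi_s$ by \eqref{eq:alg}. As $\varphi$ is Lipschitz, $[W-\varphi_s\xi]_{\al;[s,t]}\lesssim t-s$, and \eqref{eq:K} gives
\[
\|(KW)_{ts}-\varphi_s(K\xi)_{ts}\|\lesssim(t-s)^{1+\al}.
\]
So $(Kx^\circ,KW)$ is also a solution. By \eqref{eq:Di}, the two solutions differ at every positive time.
\end{proof}

\subsection{Discussion}\label{sec:disc}

We end with the limits of our results.

When $p$ is an integer, Theorem \ref{thm:pos} holds as stated. However, Proposition \ref{prop:lift} meets the usual logarithmic obstruction at the last level, so Theorem \ref{thm:neg} may be void. The examples of \cite{Da} for non-existence also exclude integer $p$. We do not settle the endpoints in this case.

Uniqueness nevertheless fails in $\cC_b^\theta$ for every $\theta<p$. Indeed, choose $\al'>\al$ so close to $\al$ that the corresponding exponent $p'$ lies in $(\theta\vee(p-1),p)$. Let $x\in\cC^{\al'}$ and $f\in\cC_b^{p'}$ be given by Theorem \ref{thm:neg}(ii) for $\al'$. The induction of Proposition \ref{prop:lift}, run with $\al'$ up to level $N$, never meets the exponent $1$. It produces a Volterra rough path of regularity $(\al,\ga)$. The derivatives of $f$ on $\Sigma$ are prescribed up to order $\lfloor p'\rfloor=n$, so Step 4 above applies without change.

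Theorem \ref{thm:neg} holds for all lifts of $x$, and for $p<2$ no lift is involved. For $p\ge2$ we do not claim that $x$ has a lift which is a limit of canonical ones. The thresholds inside that smaller class of rough paths are not determined here.

Finally, we have worked in finite dimension, whereas \cite{HT} allows Banach spaces. Our existence proof relies on compactness.

\end{document}
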